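\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Nonnegative curvature in codimension two]
{A short proof of the classification of nonnegatively curved
submanifolds in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florit and Ziller classified the closed submanifolds
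$M^n\subset\R^{n+2}$, $n\ge3$, of nonnegative sectional curvature. We
give a simpler proof of their theorem. A single height function controls
the fundamental group, a bracket computation controls the holonomy, and
products are handled by applying the Chern--Lashof theorem to their
slices. The Ricci flow serves only to recognize the standard sphere.
\end{abstract}
\maketitle

A closed Euclidean hypersurface of dimension at least two with
nonnegative sectional curvature bounds a convex body. In codimension two
other manifolds appear, beginning with the product of two such
hypersurfaces. Weinstein \cite{We} noticed that in this codimension the
whole curvature operator inherits the sign of the sectional curvature,
and Moore \cite{Mo} proved that the positively curved examples are
homotopy spheres. Baldin and Mercuri \cite{BM1,BM2} then investigated the
topology in the nonnegative case, and Florit and Ziller
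\cite[Theorem A]{FZ} arrived at the following classification. The purpose
of this note is to give a simpler proof of it.

\begin{main}[Florit--Ziller]\label{A}
Suppose that a closed connected Riemannian manifold $M^n$, $n\ge3$, has
nonnegative sectional curvature, and that $f\colon M^n\to\R^{n+2}$ is an
isometric immersion. Then we are in one of four situations:
\begin{itemize}
\item[$a)$] $M$ is diffeomorphic to the standard sphere.
\item[$b)$] $M$ is a Riemannian product $\Sph^k\times\Sph^{n-k}$, with
$2\le k\le n-2$ and suitable metrics on the factors, and
$f=f_1\times f_2$, where $f_1$ and $f_2$ embed the factors as convex
hypersurfaces of $\R^{k+1}$ and $\R^{n-k+1}$.
\item[$c)$] $M$ is the quotient of a Riemannian product
$\Sph^{n-1}\times\R$, for a suitable metric on $\Sph^{n-1}$, by an
infinite cyclic group of isometries. When orientable, it is diffeomorphic
to $\Sph^{n-1}\times\Sph^1$. Otherwise it is diffeomorphic to the quotient
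of $\Sph^{n-1}\times\Sph^1$ by $(x,z)\mapsto(\rho x,-z)$, where $\rho$ is
a reflection.
\item[$d)$] $n=3$ and $M$ is diffeomorphic to a lens space $\Sph^3/\Z_k$.
\end{itemize}
\end{main}

The proof in \cite{FZ} starts from the classification of manifolds with
nonnegative curvature operator \cite[Theorem 1.13]{Wi}, which rests on
Berger's list of holonomy groups, the solution of the Frankel conjecture
and the K\"ahler--Ricci flow. It also uses Bishop's holonomy theorem
\cite{Bi}, the Cheeger--Gromoll splitting theorem, the Alexander--Maltz
theorem on immersions of products \cite{AM}, Pontrjagin classes, and the
cancellation of critical points. None of these is used here.

One deep result remains, as it does in \cite{FZ}: the sphere theorem of
Hamilton and B\"ohm--Wilking, which identifies the smooth structure. Our
other tools are classical, namely elementary Morse theory, the Bochner
technique, and the theorems of Ambrose--Singer, de Rham and Chern--Lashof.
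The argument has three steps.

\begin{itemize}
\item By an inequality of Chen \cite{C1} and Moore \cite{Mo}, some height
function has no more saddles than extrema. Counting its cells shows that
$\pi_1(M)$ is cyclic, and that it is trivial or infinite if $n\ge4$.
\item The curvature at a point generates the rotations of two subspaces,
and at some point these subspaces span the tangent space. This forces an
irreducible holonomy algebra to be $\fso(n)$.
\item If $M$ is a product, the slices through nonflat points are convex
hypersurfaces. They determine $f$, because a convex body is the convex
hull of the closure of its nonflat boundary points.
\end{itemize}

The Chen--Moore inequality was already applied to the topology of $M$ in
\cite{Mo,BM1,BM2,FZ}, and the conclusion of the first step is in
\cite{FZ}. The second step is a direct proof of what we need from Bishop's
theorem, and reading off the holonomy from the shape operators is his
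idea. The third step proves directly the case of \cite{AM} that occurs
here; for tight immersions compare \cite{C2}. We do not revisit the finer
results of \cite{FZ} on the immersions of types $(c)$ and $(d)$, or their
question whether a lens space other than $\Sph^3$ occurs.

\section{Preliminaries}

Throughout, manifolds are connected, and $M$ and $f$ are as in
Theorem~\ref{A}. We identify $a\wedge b$ with the skew map
$x\mapsto\la b,x\ra a-\la a,x\ra b$, so that
$[Z,a\wedge b]=Za\wedge b+a\wedge Zb$ for every skew map $Z$. By the
Ambrose--Singer theorem, the holonomy algebra $\hol$ at a point is spanned
by the parallel translates of the images of the curvature operator
$\hat R$.

We begin with Weinstein's observation \cite{We}. If $\alpha$ is the second
fundamental form at $p$, the Gauss equation gives
$\la\alpha(X,X),\alpha(Y,Y)\ra\ge|\alpha(X,Y)|^2\ge0$. The vectors
$\alpha(X,X)$ of the normal plane thus make angles of at most $\pi/2$ with
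one another, and so they lie in a quadrant. In other words, the normal
plane has an orthonormal basis $\xi,\eta$ whose shape operators satisfy
$$
A:=A_\xi\ge0,\qquad B:=A_\eta\ge0 .
$$
We choose such a basis at each point, with no claim of continuity, and put
$U=\im A$ and $V=\im B$. The Gauss equation reads
$\hat R=\Lambda^2A+\Lambda^2B$. Both terms are nonnegative, so
\begin{equation}\label{image}
\hat R\ge0\qquad\text{and}\qquad
\im\hat R=\Lambda^2U+\Lambda^2V\subset\hol .
\end{equation}

The following linear algebra will be applied to $U$ and to $V$.

\begin{lem}\label{alg}
Let $U$ be a subspace of a Euclidean space $T$, and let
$\fh\subset\fso(T)$ be a subalgebra containing $\Lambda^2U$.
\begin{itemize}
\item[$i)$] If $\dim U\ge2$ and $T=T_1\oplus T_2$ is an orthogonal
$\fh$-invariant splitting, then $U\subset T_1$ or $U\subset T_2$.
\item[$ii)$] If $\dim U\ge3$ and $\fh$ acts irreducibly, then
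$\fh=\fso(T)$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ Some $T_i$ contains a vector $x$ whose projection $u$ to $U$ is
nonzero. For each nonzero $w\in U$ orthogonal to $u$, the space $T_i$
contains $(w\wedge u)x=|u|^2w$, and then also $(u\wedge w)w=|w|^2u$. Hence
$U\subset T_i$.

$ii)$ Let $W\supset U$ be maximal with $\Lambda^2W\subset\fh$. Take
$Z\in\fh$ and orthonormal vectors $a,b,c\in W$, and let $z,z'$ be the
components of $Za,Zb$ orthogonal to $W$. Reducing $[Z,a\wedge b]$ modulo
$\Lambda^2W$, we see that $\fh$ contains $z\wedge b+a\wedge z'$. It
therefore contains
$$
[c\wedge b,\;z\wedge b+a\wedge z']=z\wedge c,
$$
as well as $[w\wedge c,z\wedge c]=z\wedge w$ for all $w\in W$ orthogonal
to $c$. Thus $\Lambda^2(W+\R z)\subset\fh$, and $z=0$ by maximality. Since
$a$ was an arbitrary unit vector of $W$, the space $W$ is invariant. So
$W=T$.
\end{proof}

Next we state the results that we quote. From the Ricci flow we need two
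facts about a closed manifold of dimension $m\ge2$.

\begin{itemize}
\item[(R1)] If $\hat R\ge0$ initially, this persists along the flow $g_t$.
Moreover, for small $t>0$ the image of $\hat R_t$ is a $g_t$-parallel
subbundle, and it is independent of $t$ when written in evolving
orthonormal frames (Hamilton \cite[\S8]{H2}).
\item[(R2)] If $\hat R>0$, the normalized flow converges to a metric of
constant positive curvature (Hamilton \cite{H1,H2,H3} for $m\le4$,
B\"ohm--Wilking \cite[Theorem 1]{BW} in general).
\end{itemize}

They are used only through the following well-known consequence; compare
\cite{Wi}.

\begin{prop}\label{round}
Let $P^m$, $m\ge2$, be closed and simply connected, with $\hat R\ge0$ and
$\hol=\fso(m)$. Then some diffeomorphism $P\to\Sph^m$ conjugates the
isometry group of $P$ into $O(m+1)$.
\end{prop}

\begin{proof}
Letting $t\to0$, we see that the subbundle in (R1) is parallel for $g_0$
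and contains $\im\hat R_0$. It therefore contains $\hol=\fso(m)$, and so
$\hat R_t>0$ for small $t>0$. Now apply (R2). By uniqueness of the flow,
the isometries of $g_0$ preserve the round limit metric.
\end{proof}

From the Bochner technique we need that on a closed manifold with
$\hat R\ge0$ all harmonic forms are parallel \cite{GM}. Only degrees one
and two will occur.

If a Morse function on a closed manifold $P$ has $\mu_k$ critical points
of index $k$, then $P$ is homotopy equivalent to a CW complex with $\mu_k$
cells of dimension $k$ \cite[Theorem 3.5]{Mi}. Collapsing a maximal tree
in the $1$-skeleton, we obtain for $\pi_1(P)$ a presentation with
\begin{equation}\label{pres}
\mu_1-\mu_0+1\ge0\ \text{ generators}\qquad\text{and}\qquad
\mu_2\ \text{ relations}.
\end{equation}

Finally, let $\varphi\colon P\to\R^N$ be an immersion and $v$ a unit
vector. The \emph{height function} $h_v=\la\varphi,v\ra$ is critical
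exactly where $v$ is normal, and there its Hessian is the shape operator
$A_v$. By Sard's theorem it is a Morse function for almost every $v$. A
nondegenerate critical point that is not a local extremum is called a
\emph{saddle}.

\begin{prop}[Chern--Lashof {\cite[Theorem 3]{CL}}]\label{CL}
Let $P^m$ be closed and orientable, and let $\varphi\colon P\to\R^N$ be an
immersion. If almost every height function has exactly two critical
points, then $\varphi$ embeds $P$ as the boundary of a convex body in an
affine subspace of dimension $m+1$.
\end{prop}

\section{Fundamental group and holonomy}

This section proves Theorem~\ref{A}, except for the description of $f$
when $M$ is a simply connected product. That is the subject of
Section~\ref{products}.

Call $p\in M$ \emph{regular} if $U+V=T_pM$, that is, if
$\ker A\cap\ker B=0$. At all other points every shape operator is
singular. Hence the critical points of a Morse height function are regular
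points, and in particular regular points exist.

We first derive the inequality of Chen and Moore. Let $\mu_k(v)$ be the
number of critical points of $h_v$ of index $k$, and let $\tau_k$ be its
mean over $v\in\Sph^{n+1}$. The Gauss map $(p,v)\mapsto v$ of the unit
normal bundle has Jacobian $|\det A_v|$. By the area formula,
\begin{equation}\label{area}
\tau_k=\frac1{\vol(\Sph^{n+1})}\int_M
\Big(\int_{\ind A_v=k}|\det A_v|\,dv\Big)\,dp,
\end{equation}
where the inner integral is over part of the unit normal circle at $p$.

Write $v=s\xi+t\eta$. If $st\ge0$, then $A_v$ is semidefinite, so saddles
occur only for $st<0$. On the other hand, for $s,t\ge0$ the operators
$P=sA+tB$ and $Q=sA-tB$ satisfy $-P\le Q\le P$, and therefore
$$
|\det Q|\le\det P .
$$
Indeed, if $P>0$ the eigenvalues of $P^{-1/2}QP^{-1/2}$ lie in $[-1,1]$,
and in general we replace $P$ by $P+\epsilon I$ and let $\epsilon\to0$. So
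on each normal circle the two quadrants $st<0$ contribute to \eqref{area}
no more than the two quadrants $st>0$. This gives
\begin{equation}\label{chen}
\tau_1+\dots+\tau_{n-1}\le\tau_0+\tau_n .
\end{equation}

\begin{prop}\label{pi1}
The group $\pi_1(M)$ is cyclic. If $n\ge4$, it is trivial or infinite.
\end{prop}

\begin{proof}
By \eqref{chen}, some Morse height function $h$ satisfies
$\mu_1+\dots+\mu_{n-1}\le\mu_0+\mu_n$. With $a=\mu_1-\mu_0+1$ and
$b=\mu_{n-1}-\mu_n+1$, this says
$$
a+b+\sum_{k=2}^{n-2}\mu_k\le2 .
$$
By \eqref{pres}, applied to $h$ and to $-h$, the group $\pi_1(M)$ can be
generated by $a$ elements and also by $b$ elements. If it is nontrivial,
then $a=b=1$ and the sum vanishes. So the group is cyclic. For $n\ge4$ we
also get $\mu_2=0$, so its presentation has no relations.
\end{proof}

We turn to the holonomy.

\begin{prop}\label{holonomy}
If $\hol$ acts irreducibly, then $\hol=\fso(n)$.
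\end{prop}

\begin{proof}
Suppose not. By \eqref{image} and Lemma~\ref{alg}$(ii)$, both $U$ and $V$
have dimension at most two at every point. Since regular points exist,
$n\le4$. A proper subalgebra of $\fso(3)$ has dimension at most one and is
reducible. Hence $n=4$, and $\dim U=\dim V=2$ at every regular point.

At such a point $T_pM=\ker B\oplus\ker A$. In a suitable basis adapted to
this sum, the quadratic form of $sA+tB$ is $\diag(s,s,t,t)$. So
$\det(sA+tB)$ is a positive multiple of $s^2t^2$, and the index is $2$
when $st<0$, and $0$ or $4$ when $st>0$. Now \eqref{area} gives
$\tau_2=\tau_0+\tau_4\ge2$. Thus some Morse height function has
$\mu_2\ge2$. It has no critical points of odd index, so $b_2(M)\ge2$.

By the Bochner technique, $M$ carries two linearly independent parallel
$2$-forms. Fix a regular point $p$. Some nonzero combination $\omega$ of
the two forms restricts to zero on the plane $U\subset T_pM$. Viewed as a
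skew map of $T_pM$, the form $\omega$ commutes with $\hol$. In particular
it commutes with a generator of $\Lambda^2U$, and so it preserves the
image $U$ of that generator. Hence $U\subset\ker\omega$. Then $\ker\omega$
is a nonzero proper $\hol$-invariant subspace, a contradiction.
\end{proof}

We can now go through the possible fundamental groups.

\begin{cor}\label{finite}
If $\pi_1(M)$ is finite, then $(a)$ or $(d)$ holds, or $M$ is a Riemannian
product of two closed simply connected manifolds of dimension at least
two.
\end{cor}

\begin{proof}
The universal cover $\tilde M$ is closed. If the holonomy is reducible,
$\tilde M$ is a Riemannian product by de Rham's theorem. The factors are
closed and simply connected, so they have dimension at least two. Thus
$n\ge4$, and $M=\tilde M$ by Proposition~\ref{pi1}.

Otherwise Propositions~\ref{holonomy} and~\ref{round} show that $M$ is
diffeomorphic to $\Sph^n/\Gamma$, where $\Gamma\cong\pi_1(M)$ is a
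subgroup of $O(n+1)$ acting freely. By Proposition~\ref{pi1}, either
$\Gamma$ is trivial, or $n=3$ and $\Gamma$ is cyclic. These are the cases
$(a)$ and $(d)$.
\end{proof}

\begin{cor}\label{infinite}
If $\pi_1(M)$ is infinite, then $(c)$ holds.
\end{cor}

\begin{proof}
By Proposition~\ref{pi1}, $\pi_1(M)=\Z$. So $M$ has a nonzero harmonic
$1$-form, which is parallel, and which we scale to unit length. Its lift
to $\tilde M$ is the differential of a function $r$, and the flow of
$\nabla r$ gives an isometric splitting $\tilde M=N\times\R$ with $N$
simply connected. A generator of the deck group preserves $dr$, so it has
the form
$$
(x,r)\mapsto(\sigma x,\,r+L)
$$
for an isometry $\sigma$ of $N$. Here $L\ne0$, since otherwise $r$ would
descend to a function on $M$ without critical points. Being a fiber of
$M\to\R/L\Z$, the manifold $N$ is closed.

Consider a lift $(x,r)$ of a regular point. By Lemma~\ref{alg}$(i)$, each
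of $U$ and $V$ lies in $T_xN$ or has dimension at most one. They cannot
both lie in $T_xN$, so say $\dim V\le1$. Then $\dim U\ge n-1\ge2$, and
hence $U=T_xN$. By \eqref{image}, the holonomy algebra of $N$ is
$\fso(n-1)$.

Proposition~\ref{round} now identifies $N$ with $\Sph^{n-1}$ in such a way
that $\sigma\in O(n)$. The manifold $M$ is the mapping torus of $\sigma$,
and $\sigma$ can be joined within $O(n)$ to the identity or to a
reflection $\rho$. In the first case $M$ is diffeomorphic to
$\Sph^{n-1}\times\Sph^1$. In the second it is diffeomorphic to the mapping
torus of $\rho$, which is the nonorientable quotient in $(c)$.
\end{proof}

\section{Product immersions}\label{products}

It remains to show that the products in Corollary~\ref{finite} are
immersed as in $(b)$. The curvature says little about $f$ where both
factors are flat, and the following lemma takes care of those points. The
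barycentric identity in its proof is familiar from Kirszbraun's extension
theorem.

\begin{lem}\label{convex}
Let $K\subset\R^{m+1}$, $m\ge2$, be a convex body with smooth boundary
$\Sigma$, and let $\phi\colon\Sigma\to\R^{m+1}$ be $1$-Lipschitz for the
intrinsic distance of $\Sigma$. If $\phi$ fixes every nonflat point of
$\Sigma$, then it fixes every point.
\end{lem}

\begin{proof}
Let $C\subset\Sigma$ be the compact set of fixed points. At the maximum of
a Morse height function on $\Sigma$ the shape operator is definite, so
this point lies in $C$. Hence $\max_Ch_v=\max_Kh_v$ for almost all $v$,
and by continuity for all $v$. Therefore $K$ is the convex hull of $C$.

Write $x\in\Sigma$ as $\sum\lambda_ie_i$, with $e_i\in C$, $\lambda_i>0$
and $\sum\lambda_i=1$. A supporting hyperplane of $K$ at $x$ must contain
every $e_i$. The segments from $x$ to the $e_i$ thus lie in $\Sigma$, and
so $|\phi(x)-e_i|\le|x-e_i|$. Consequently
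\[
|\phi(x)-x|^2=\sum\lambda_i\big(|\phi(x)-e_i|^2-|x-e_i|^2\big)\le0.
\qedhere
\]
\end{proof}

\begin{prop}\label{product}
If $M=M_1\times M_2$ is a Riemannian product of closed simply connected
manifolds of dimensions $n_1,n_2\ge2$, then $(b)$ holds.
\end{prop}

\begin{proof}
Let $T_1,T_2$ be the tangent spaces of the factors, regarded as subspaces
of $\R^{n+2}$. Let $G_i\subset M_i$ be the set of nonflat points. It is
nonempty, as $M_i$ is closed and simply connected.

Fix $y\in G_2$. At any point $(x,y)$ we have
$\im\hat R\not\subset\Lambda^2T_1$. By \eqref{image}, one of $U,V$ has
dimension at least two and does not lie in $T_1$. Say it is $V$. Then
$V\subset T_2$ by Lemma~\ref{alg}$(i)$, so $B$ vanishes on $T_1$. Since
$M_1\times\{y\}$ is totally geodesic in $M$, the slice $f(\cdot,y)$ has at
$x$ the second fundamental form
$$
\alpha(X,X)=\la AX,X\ra\,\xi,\qquad X\in T_1 .
$$
All shape operators of this slice are therefore semidefinite, and its
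height functions have no saddles. As $n_1\ge2$, the inequality in
\eqref{pres}, applied to $\pm h_v$, shows that each Morse height function
has just one minimum and one maximum. By Proposition~\ref{CL},
$f(\cdot,y)$ embeds $M_1$ as a convex hypersurface of an affine subspace.
Let $E_1(y)$ be the parallel linear subspace, of dimension $n_1+1$. In the
same way, for $x\in G_1$ the slice $f(x,\cdot)$ embeds $M_2$ as a convex
hypersurface of a translate of a linear subspace $E_2(x)$ of dimension
$n_2+1$.

Now let $(x,y)\in G_1\times G_2$. By what we have just seen, after
possibly exchanging $\xi$ and $\eta$ we have $0\ne U\subset T_1$ and
$0\ne V\subset T_2$. The space $E_1(y)$ contains the tangent space and the
values of the second fundamental form of its slice, and so does $E_2(x)$.
Counting dimensions,
$$
E_1(y)=T_1\oplus\R\xi,\qquad E_2(x)=T_2\oplus\R\eta .
$$
Thus $E_1(y)=E_2(x)^\perp$ for all $x\in G_1$ and $y\in G_2$. It follows
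that neither space depends on the point, and we obtain a fixed orthogonal
splitting $\R^{n+2}=E_1\oplus E_2$.

Write $f=(F_1,F_2)$ accordingly. Choose $y_0\in G_2$ and put
$f_1=F_1(\cdot,y_0)$. This is an isometric embedding of $M_1$ onto the
boundary of a convex body in $E_1$. For $x\in G_1$ the slice $f(x,\cdot)$
is parallel to $E_2$, so $F_1(x,y)=f_1(x)$ for every $y\in M_2$. Hence,
for each $y\in M_2$, the $1$-Lipschitz map $F_1(\cdot,y)\circ f_1^{-1}$
fixes the nonflat points of $f_1(M_1)$. By Lemma~\ref{convex},
$F_1(x,y)=f_1(x)$ on all of $M$. By symmetry $F_2(x,y)=f_2(y)$, where
$f_2$ is an isometric embedding of $M_2$ as a convex hypersurface of
$E_2$. So $f=f_1\times f_2$, and each $M_i$ is diffeomorphic to a sphere
by radial projection.
\end{proof}

Corollaries~\ref{finite} and~\ref{infinite} and Proposition~\ref{product}
together prove Theorem~\ref{A}.

\end{document}
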